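\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cclaim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\mk}{\mathrm{mk}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\step}[2]{\begin{itemize}\item[$(#1)$] #2\end{itemize}}

\begin{document}

\title[The complexity of biholomorphism]{Biholomorphism of complex manifolds is above graph isomorphism and is not a complete orbit equivalence relation}
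\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Hjorth and Kechris proved that biholomorphism of Riemann surfaces is a Borel equivalence relation, and that in higher dimension biholomorphism is not classifiable by countable structures. We show that biholomorphism of connected complex $n$-manifolds is Borel only for $n = 1$, and that for $n \geq 3$ it lies above isomorphism of countable graphs, already on domains in $\CC^n$. The latter is proved by adapting the method of frames of Paolini and Shelah. Secondly, we show that in every dimension biholomorphism reduces to a Polish group action, but is not a complete orbit equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HK} Hjorth and Kechris determined the complexity of the classification of Riemann surfaces, and showed that the problem is strictly harder for complex manifolds of higher dimension. Here we compare the higher dimensional problem with three standard benchmarks: Borel equivalence relations, graph isomorphism, and the complete orbit equivalence relation. Writing $\cong_n$ for biholomorphism of connected complex manifolds of dimension $n$, we prove:

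\begin{theorem}\label{first_theorem} For every $n \geq 3$, isomorphism of countable graphs is Borel reducible to $\cong_n$. The values of the reduction can be taken to be domains in $\CC^n$, obtained by removing a closed countable set from $\DD \times \CC^{n-1}$, where $\DD$ is the unit disc.
\end{theorem}

\begin{theorem}\label{second_theorem} For every $n \geq 2$, the relation $\cong_n$ is a complete analytic set. Hence $\cong_n$ is Borel if and only if $n = 1$.
\end{theorem}

\begin{theorem}\label{third_theorem} For every $n$, the relation $\cong_n$ is Borel reducible to the orbit equivalence relation of a Polish group action. On the other hand, the orbit equivalence relation $E_2$ on $\mathcal{P}(\omega)$, given by $x E_2 y \Leftrightarrow \sum_{i \in x \triangle y} \frac{1}{i+1} < \infty$, is not Borel reducible to $\cong_n$.
\end{theorem}

Our point of departure is the following result.

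\begin{fact}[\cite{HK}]\label{HK_fact} The relation $\cong_1$ is Borel, and it is Borel bireducible with the universal countable Borel equivalence relation. For $n \geq 2$, the relation $\cong_n$ is not Borel reducible to isomorphism of countable graphs.
\end{fact}

The second half of Fact~\ref{HK_fact} is proved by turbulence. It does not say whether $\cong_n$ is Borel, whether graph isomorphism reduces to it, or whether it is as complex as a Polish group action can be. We know of no later work which decides these questions (for a recent general study of classification problems for manifolds see \cite{BS}).

An orbit equivalence relation is \emph{complete} if the orbit equivalence relation of every Polish group action Borel reduces to it. Many problems which are not classifiable by countable structures have exactly this complexity. Examples are isometry of Polish metric spaces \cite{GK}, isomorphism of separable C$^*$-algebras \cite{sabok}, homeomorphism of compact metric spaces \cite{zielinski} and, very recently, conjugacy of minimal compact systems \cite{dai}. Complex manifolds do not follow this pattern. From Theorems~\ref{first_theorem} and \ref{third_theorem} and Fact~\ref{HK_fact} we get:

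\begin{corollary} For $n \geq 3$, the relation $\cong_n$ lies strictly between graph isomorphism and the complete orbit equivalence relation in the order of Borel reducibility.
\end{corollary}

We do not know whether graph isomorphism reduces to $\cong_2$, nor whether the relations $\cong_n$, for $n \geq 2$, are all Borel bireducible with each other.

The idea behind Theorem~\ref{first_theorem} is due to Paolini and Shelah \cite{PS1,PS2}, who used it for torsion-free abelian groups. They build a single countable object, the \emph{frame}, in which every point of the structure to be coded has infinitely many representatives, and which is generic enough for isomorphisms to be lifted by finite approximations. A model of two equivalence relations selects a part of the frame. The model is then recovered in two stages: first one recognizes the elements of the frame, and then one reads off the equivalence relations from the primes which divide their differences. We use this scheme, though none of their theorems. Our frame is a subset of $\QQ[t]^2$, viewed as a family of curves in $\CC^3$, and the primes are two linear polynomials. From each selected curve we remove only a convergent sequence, and analytic continuation recovers the rest of the curve. The analytic tools are classical: shears, as in Rosay and Rudin's work on countable dense and tame sets \cite{RR}, and limits of automorphisms which push unwanted sets towards infinity, as in \cite{FGR}.

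The case $n = 2$ of Theorem~\ref{second_theorem} combines the Pr\"ufer-type surfaces of Calabi and Rosenlicht \cite{CR} with trees of cosets, a device of Makkai \cite{makkai} and Solecki \cite{solecki}. Theorem~\ref{third_theorem} rests on a compactness property of diffeomorphism groups. We exploit it through Hjorth's orbit continuity argument \cite[Ch.~3]{hjorth} and a use of Ramsey's theorem of a kind familiar from the nonlinear geometry of Banach spaces \cite{KR}.

The frame is built in Section~\ref{S2}, and Theorems~\ref{first_theorem}, \ref{second_theorem} and \ref{third_theorem} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}, respectively. For descriptive set theory we follow \cite{kechris}. Manifolds are Hausdorff and second countable, and they are coded by atlases:

\begin{definition}\label{def_family} Let $\BB$ be the open unit ball of $\CC^n$ and $X$ a standard Borel space. A \emph{Borel family} $(M_x : x \in X)$ consists of connected complex $n$-manifolds $M_x$, each with holomorphic open embeddings $c^x_i : \BB \to M_x$ ($i < \omega$) whose ranges cover $M_x$, such that the sets $\{(x, z, z') : c^x_i(z) = c^x_j(z')\}$ are Borel.
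\end{definition}

The parameter space of \cite{HK} gives a Borel family in which every connected complex $n$-manifold occurs, and Borel maps into it amount to Borel families. So $E$ is Borel reducible to $\cong_n$ when there is a Borel family with $x E y \Leftrightarrow M_x \cong_n M_y$.

\section{Construction of the frame}\label{S2}

\begin{notation}\label{the_notation} Let $T = \{0\} \cup \{2^{-j} : 0 < j < \omega\}$, $t_0 = -1/2$ and $t_1 = -1/3$.
\begin{enumerate}
\item For $w = (w^1, w^2) \in \CC^2$ let $\|w\| = \max(|w^1|, |w^2|)$, and for $R > 0$ let
$$Q_R = \{(t, w) \in \CC \times \CC^2 : |t| \leq 1, \ \|w\| \leq R\}.$$
\item A \emph{section} is an element $\sigma = (\sigma^1, \sigma^2)$ of $\QQ[t] \times \QQ[t]$. Its \emph{mark} is the countable compact set $\mk(\sigma) = \{(t, \sigma(t)) : t \in T\}$. Two sections are \emph{apart} if their marks are disjoint.
\item $\Gamma$ is the group of bijections $g(t, w) = (t, g_t(w))$ of $\CC \times \CC^2$ such that $g$ and $g^{-1}$ are polynomial maps over $\QQ$. It acts on sections by $(g\sigma)(t) = g_t(\sigma(t))$, and this action preserves being apart. We say that $g$ \emph{fixes} a set of sections if it fixes each of its members.
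\item We say that $g \in \Gamma$ is \emph{$(R, \varepsilon)$-small} if both $g$ and $g^{-1}$ move every point of $Q_R$ by less than $\varepsilon$.
\item We fix a coloring $\col : \QQ^2 \to \omega$ such that every color is taken on a dense set.
\end{enumerate}
\end{notation}

Notice that if $r\delta \leq R^+ - R$, then a product of $r$ maps which are $(R^+, \delta)$-small is $(R, r\delta)$-small. Our small maps will be the following shears.

\begin{definition}\label{def_shear} Let $F$ be a finite set of sections, $\lambda$ a non-zero rational linear form on $\CC^2$, $v \in \QQ^2$ a non-zero vector with $\lambda(v) = 0$, and $P \in \QQ[t, u]$. The \emph{shear} with these data is the map
$$(t, w) \mapsto \Big(t, \; w + P(t, \lambda(w)) \prod_{\sigma \in F} \lambda(w - \sigma(t)) \cdot v\Big).$$
When $P = (u/\rho)^N$, for a rational $\rho > 0$, we denote it by $S_N[F, \lambda, v, \rho]$.
\end{definition}

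A shear preserves $\lambda(w)$, so its inverse is obtained by replacing $P$ with $-P$. Hence it belongs to $\Gamma$, and clearly it fixes $F$. If $|\lambda| < \rho$ on $Q_R$, then for every $\varepsilon > 0$ the shear $S_N[F, \lambda, v, \rho]$ is $(R, \varepsilon)$-small for all large $N$.

\begin{definition}\label{def_task} A \emph{task} is a tuple $(F, \tau, R, \varepsilon, s_0, s_1)$, where $F$ is a finite set of sections, $\tau$ is a section apart from all members of $F$, $R$ and $\varepsilon$ are positive rationals, $\mk(\tau) \cap Q_R = \emptyset$, and $s_0, s_1 < \omega$. A \emph{solution} of the task is an $h \in \Gamma$ such that:
\begin{enumerate}
\item[(a)] $h$ fixes $F$ and is $(R, \varepsilon)$-small;
\item[(b)] for $i < 2$, if $\tau(t_i) \notin \{\sigma(t_i) : \sigma \in F\}$, then $\col((h\tau)(t_i)) = s_i$.
\end{enumerate}
\end{definition}

\begin{cclaim}\label{moving_claim} For every $L > 0$, every task has a solution $h$ with $|(h\tau)^1| > L$ on $T$.
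\end{cclaim}

\begin{proof} The set $\{|\tau^1(t)| : t \in T\}$ is countable and compact, hence nowhere dense. So there are $R^+$ and a rational $\rho$ outside this set such that $R < R^+ < \rho < \min_{t \in T} \|\tau(t)\|$. Let $\delta = \min(\varepsilon, R^+ - R)/6$. The solution will be a product of at most six $(R^+, \delta)$-small shears fixing $F$, which takes care of \ref{def_task}(a).

\step{\star_1}{If $\nu$ is apart from all members of $F$, then there are arbitrarily small rationals $c$ such that $\lambda(w) = w^1 - cw^2$ satisfies $\lambda(\nu(t) - \sigma(t)) \neq 0$ for all $t \in T$ and $\sigma \in F$. The same holds with the two coordinates exchanged.}
[Why? The directions of the non-zero vectors $\nu(t) - \sigma(t)$ form a countable compact, hence nowhere dense, subset of the real projective line.]

\step{\star_2}{There is an $(R^+, \delta)$-small shear $h_1$ fixing $F$ such that the second coordinate of $\tau_1 = h_1\tau$ has modulus $> \rho$ on $T$.}
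To see this, split $T$ into the compact sets $T^+ = \{t \in T : |\tau^1(t)| > \rho\}$ and $T^- = \{t \in T : |\tau^1(t)| < \rho\}$. On $T^-$ the second coordinate of $\tau$ has modulus $> \rho$. Take $\lambda$ as in $(\star_1)$ for $\nu = \tau$, with $c$ so small that $|\lambda| < \rho$ on $Q_{R^+}$, $|\lambda(\tau)| > \rho$ on $T^+$ and $|\lambda(\tau)| < \rho$ on $T^-$. As $N \to \infty$, the second coordinate of $S_N[F, \lambda, (c, 1), \rho]\tau$ tends to infinity uniformly on $T^+$, and to the second coordinate of $\tau$ uniformly on $T^-$. So any large $N$ works.

\step{\star_3}{There is an $(R^+, \delta)$-small shear $h_2$ fixing $F$ such that the first coordinate of $\tau_2 = h_2\tau_1$ has modulus $> L$ on $T$.}
[Why? Take $\lambda(w) = w^2 - cw^1$ as in $(\star_1)$ for $\nu = \tau_1$, with $|\lambda| < \rho$ on $Q_{R^+}$ and $|\lambda(\tau_1)| > \rho$ on $T$. Let $h_2 = S_N[F, \lambda, (1, c), \rho]$ for large $N$.]

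\step{\star_4}{Let $i < 2$ and $y \in \QQ^2 \setminus \{\sigma(t_i) : \sigma \in F\}$. There are two shears fixing $F$, equal to the identity over $t_{1-i}$ and as close to the identity on any given compact set as we like, whose product sends $(t_i, y)$ to some $(t_i, y')$ with $\col(y') = s_i$.}
Choose independent rational forms $\lambda_1, \lambda_2$ which vanish on none of the vectors $y - \sigma(t_i)$, and non-zero rational vectors $v_1, v_2$ in their kernels. By density there are arbitrarily small rationals $\alpha_1, \alpha_2$ such that $y' = y + \alpha_1v_1 + \alpha_2v_2$ has color $s_i$. Consider the shears with data $F, \lambda_l, v_l$ and $P = c_l(t - t_{1-i})$, for $l = 1, 2$. There is a rational $c_1$ for which the first sends $y$ to $y + \alpha_1v_1$ over $t_i$. If $\alpha_1$ is small, there is a rational $c_2$ for which the second sends this point to $y'$. Since $c_1, c_2 \to 0$ as $\alpha_1, \alpha_2 \to 0$, we have $(\star_4)$.

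Finally, apply $(\star_4)$ to $y = \tau_2(t_i)$ for each $i$ to which \ref{def_task}(b) applies. This is possible because $h_2h_1$ fixes $F$, and the two applications do not interfere. If the shears are close enough to the identity, then the first coordinate keeps modulus $> L$ on $T$.
\end{proof}

\begin{definition}\label{def_frame} A \emph{frame} is a set of sections $\Sigma = \{\sigma_j : j < \omega\}$ such that:
\begin{enumerate}
\item[(A)] for $t \in T$ and $j < \omega$ we have $|\sigma_j^1(t)| > j + 1$, and $|\sigma^1_j(t)| > |\sigma^1_l(t)|$ for all $l < j$;
\item[(B)] for all $y_0, y_1 \in \QQ^2$ there is $\sigma \in \Sigma$ with $\sigma(t_0) = y_0$ and $\sigma(t_1) = y_1$;
\item[(C)] every task $(F, \tau, R, \varepsilon, s_0, s_1)$ has a solution $h$ with $h\tau \in \Sigma$.
\end{enumerate}
\end{definition}

\begin{cclaim} There is a frame.
\end{cclaim}

\begin{proof} List the countably many instances of (B) and (C). At stage $j$ we choose $\sigma_j$ to meet the $j$-th instance, with $\min_T |\sigma_j^1|$ large enough for (A). For an instance of (C) use Claim~\ref{moving_claim}. For an instance of (B) take any section with the required values, and add to its first coordinate a large multiple of $(t - t_0)(t - t_1)$, which has no zero on $T$.
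\end{proof}

We fix a frame $\Sigma$ and $n \geq 3$, and we identify $\CC^2$ with $\CC^2 \times \{0\} \subseteq \CC^{n-1}$.

\begin{definition}\label{def_domain} For $A \subseteq \omega \times \omega$ let:
$$\Sigma_A = \{\sigma \in \Sigma : (\col(\sigma(t_0)), \col(\sigma(t_1))) \in A\},$$
$$Z_A = \bigcup \{\mk(\sigma) : \sigma \in \Sigma_A\}, \qquad \Omega_A = (\DD \times \CC^{n-1}) \setminus Z_A.$$
\end{definition}

By \ref{def_frame}(A) the marks of members of $\Sigma$ are pairwise disjoint, and every compact set meets only finitely many of them. Hence $Z_A$ is closed and countable, and $\Omega_A$ is a domain. The two equivalence relations on $\Sigma_A$ which carry the information are ``$t - t_i$ divides $\sigma - \sigma'$'', for $i < 2$.

\section{Reducing graph isomorphism}\label{S3}

For $A, B \subseteq \omega \times \omega$ we write $A \sim B$ if there are permutations $\pi_0, \pi_1$ of $\omega$ with $(\pi_0 \times \pi_1)(A) = B$. We say that $A$ is \emph{reduced} if its rows $\{s' : (s, s') \in A\}$, for $s < \omega$, are non-empty and pairwise distinct, and the same is true of its columns.

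\begin{cclaim}\label{lifting_claim} If $A \sim B$, then $\Omega_A$ and $\Omega_B$ are biholomorphic.
\end{cclaim}

\begin{proof} Fix $\pi_0, \pi_1$ witnessing $A \sim B$. It suffices to find an automorphism of $\DD \times \CC^2$ which maps $Z_A$ onto $Z_B$, as we can extend it by the identity on the remaining coordinates.

\step{\star_1}{An \emph{approximation from $A$ to $B$} is a triple $(g, F, R)$, with $g \in \Gamma$, $F \subseteq \Sigma_A$ finite and $R$ a positive rational, such that:
\begin{enumerate}
\item[(a)] $gF \subseteq \Sigma_B$;
\item[(b)] $\col((g\sigma)(t_i)) = \pi_i(\col(\sigma(t_i)))$, for $\sigma \in F$ and $i < 2$;
\item[(c)] $|\sigma^1| > R$ on $T$, for $\sigma \in \Sigma_A \setminus F$;
\item[(d)] $\mk(\tau) \cap g(Q_R) = \emptyset$, for $\tau \in \Sigma_B \setminus gF$.
\end{enumerate}}
Approximations from $B$ to $A$ are defined in the same way, using $\pi_0^{-1}, \pi_1^{-1}$, and $(\star_2)$--$(\star_4)$ below apply to them too. By \ref{def_frame}(A), $(\id, \emptyset, 1)$ is an approximation.

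\step{\star_2}{If $(g, F, R)$ is an approximation, then so is $(g, F, R^+)$ for some $R^+ > R$.}
[Why? For (c) use that $\min_T|\sigma^1_j| \to \infty$. For (d) use that the union of the marks in question is closed, while the compact sets $g(Q_{R^+})$ decrease to $g(Q_R)$.]

\step{\star_3}{Let $(g, F, R)$ be an approximation, $\tau \in \Sigma_B \setminus gF$ and $\delta > 0$. Then there are $\sigma \in \Sigma_A$ and an $(R, \delta)$-small $h$ fixing $F$ such that $gh^{-1}\sigma = \tau$ and $(gh^{-1}, F \cup \{\sigma\}, R)$ is an approximation.}
Take $R^+$ as in $(\star_2)$ and a positive rational $\varepsilon \leq \min(\delta, R^+ - R)$. Let $\nu = g^{-1}\tau$ and $s_i = \pi_i^{-1}(\col(\tau(t_i)))$, so that $(s_0, s_1) \in A$. As distinct members of $\Sigma$ are apart, $\nu$ is apart from all members of $F$. By (d), $\mk(\nu) \cap Q_{R^+} = \emptyset$. So $(F, \nu, R^+, \varepsilon, s_0, s_1)$ is a task, and it has a solution $h$ with $\sigma = h\nu \in \Sigma$.

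We check that $\col(\sigma(t_i)) = s_i$. This holds by \ref{def_task}(b), unless $\nu(t_i) = \sigma'(t_i)$ for some $\sigma' \in F$. In that case $\sigma(t_i) = \sigma'(t_i)$ and $\tau(t_i) = (g\sigma')(t_i)$, so it holds by $(\star_1)$(b). Hence $\sigma \in \Sigma_A$ and the new triple satisfies (a)--(c). It satisfies (d) because $h^{-1}(Q_R) \subseteq Q_{R^+}$.

\step{\star_4}{Let $(g, F, R)$ be an approximation from $A$ to $B$, let $R'$ be a positive rational and let $\varepsilon > 0$. Then there are an $(R, \varepsilon)$-small $k$ fixing $F$ and a set $F' \supseteq gF$ such that $((gk)^{-1}, F', R')$ is an approximation from $B$ to $A$.}
Let $\tau_1, \dots, \tau_r$ list the finitely many $\tau \in \Sigma_B \setminus gF$ with $\min_T|\tau^1| \leq R'$. Take $R^+$ as in $(\star_2)$ and $\delta > 0$ with $(r+1)\delta \leq \min(\varepsilon, R^+ - R)$. Applying $(\star_3)$ $r$ times, we get an approximation $(g_*, F_*, R^+)$ with $F \subseteq F_*$ and $\tau_1, \dots, \tau_r \in g_*F_*$. Here $g_* = gh_1^{-1} \cdots h_r^{-1}$, where each $h_l$ fixes $F$ and is $(R^+, \delta)$-small.

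We now push away the remaining marks on the side of $A$. Choose $L$ with $g_*^{-1}(Q_{R'}) \subseteq Q_L$. By $(\star_2)$ there is a rational $\rho > R^+$ such that $|\sigma^1| > \rho$ on $T$ for all $\sigma \in \Sigma_A \setminus F_*$. Let $S_N = S_N[F_*, \lambda, (0, 1), \rho]$, where $\lambda(w) = w^1$. We claim that for all large $N$:
$$S_N(\mk(\sigma)) \cap Q_L = \emptyset \quad \text{for every } \sigma \in \Sigma_A \setminus F_*.$$
If $\min_T|\sigma^1| > L$, then this holds for every $N$, since $S_N$ preserves $w^1$. Only finitely many $\sigma$ remain. For each of them, the product $\prod_{\sigma' \in F_*} \lambda(\sigma(t) - \sigma'(t))$ has no zero on $T$, by \ref{def_frame}(A). So the second coordinate of $S_N\sigma$ tends to infinity uniformly on $T$, and the claim follows.

Fix such an $N$ for which $S_N$ is also $(R^+, \delta)$-small. Let $k = h_1^{-1} \cdots h_r^{-1}S_N$ and $F' = g_*F_*$. Then $k$ fixes $F$ and is $(R, \varepsilon)$-small. The triple $((gk)^{-1}, F', R')$ satisfies (a) and (b) because $gk$ agrees with $g_*$ on $F_*$. It satisfies (c) by the choice of $\tau_1, \dots, \tau_r$, and (d) because $(gk)^{-1}(Q_{R'}) \subseteq S_N^{-1}(Q_L)$. This proves $(\star_4)$.

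\step{\star_5}{There are approximations $(g_j, F_j, R_j)$, from $A$ to $B$ for even $j$ and from $B$ to $A$ for odd $j$, and maps $k_j \in \Gamma$, such that:
\begin{enumerate}
\item[(a)] $R_{j+1} \geq R_j + 1$ and $g_j(Q_{R_j + 1}) \subseteq Q_{R_{j+1}}$;
\item[(b)] $g_{j+1} = (g_jk_j)^{-1}$, $F_{j+1} \supseteq g_jF_j$, and $k_j$ fixes $F_j$;
\item[(c)] $k_j$ is $(R_j, 2^{-j})$-small, and $\|g_jk_j - g_j\| < 2^{-j}$ on $Q_{R_j}$.
\end{enumerate}}
[Why? Start from $(\id, \emptyset, 1)$. At stage $j$ choose $R_{j+1}$ as in (a), and then apply $(\star_4)$ with $\varepsilon$ small enough for (c), using the uniform continuity of $g_j$ on $Q_{R_j + 1}$.]

We have $g_{j+2} = k_{j+1}^{-1}g_jk_j$ and $g_jk_j(Q_{R_j}) \subseteq Q_{R_{j+1}}$. Therefore $\|g_{j+2} - g_j\| < 2^{-j+1}$ on $Q_{R_j}$. So the maps $g_{2j}$ and $g_{2j+1}$ converge locally uniformly on $\DD \times \CC^2$ to holomorphic maps $\Phi$ and $\Psi$ which preserve $t$. Since $g_{j+1}g_j = k_j^{-1}$ tends to the identity, $\Phi$ and $\Psi$ are inverse to each other.

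Let $\sigma \in \Sigma_A$. By $(\star_1)$(c), $\sigma \in F_j$ for all large even $j$. For such $j$ we have $g_{j+2}\sigma = g_j\sigma \in \Sigma_B$, by $(\star_5)$(b). Hence $\Phi(\mk(\sigma)) \subseteq Z_B$. So $\Phi(Z_A) \subseteq Z_B$, and in the same way $\Psi(Z_B) \subseteq Z_A$.
\end{proof}

\begin{cclaim}\label{recovery_claim} If $A$ and $B$ are reduced and $\Phi : \Omega_A \to \Omega_B$ is a biholomorphism, then $A \sim B$.
\end{cclaim}

\begin{proof} We recover in turn the ambient space, the coordinate $t$, the sections and the colors.

\step{*_1}{$\Phi$ extends to an automorphism of $\DD \times \CC^{n-1}$ which maps $Z_A$ onto $Z_B$.}
As $Z_A$ is countable, each of its points is the center of arbitrarily small balls whose boundaries miss $Z_A$. Such a ball meets $Z_A$ in a compact set with connected complement. So by Hartogs' extension theorem $\Phi$ extends to a holomorphic map $\DD \times \CC^{n-1} \to \CC^n$. Its first coordinate has modulus $< 1$ by the maximum principle. The same applies to $\Phi^{-1}$, and the two extensions are inverse to each other by continuity.

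\step{*_2}{$\Phi$ has the form $\Phi(t, w) = (t, \Phi_t(w))$.}
[Why? By Liouville's theorem the first coordinates of $\Phi$ and $\Phi^{-1}$ depend only on $t$. So $\Phi$ induces an automorphism of $\DD$. It preserves $T$, which is the projection of both $Z_A$ and $Z_B$. Hence it fixes the accumulation point $0$, so it is a rotation, and the only rotation preserving $T$ is the identity.]

\step{*_3}{For every $\sigma \in \Sigma_A$ there is $\tau \in \Sigma_B$ such that $\Phi_t(\sigma(t)) = \tau(t)$ for all $t \in \DD$. The analogous statement holds for $\Phi^{-1}$.}
[Why? Let $\tau \in \Sigma_B$ be such that $\Phi(0, \sigma(0)) \in \mk(\tau)$. As $\mk(\tau)$ is open in $Z_B$, the equation holds at $t = 2^{-j}$ for all large $j$. Now apply the identity theorem.]

Let $\hat{A} = \{(\sigma(t_0), \sigma(t_1)) : \sigma \in \Sigma_A\}$, and define $\hat{B}$ likewise. By \ref{def_frame}(B):
$$\hat{A} = \{(y_0, y_1) \in \QQ^2 \times \QQ^2 : (\col(y_0), \col(y_1)) \in A\}.$$
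By $(*_3)$, $\Phi_{t_0} \times \Phi_{t_1}$ maps $\hat{A}$ onto $\hat{B}$. Since $A$ is reduced, both projections of $\hat{A}$ are $\QQ^2$, and two points of $\QQ^2$ have the same row (or the same column) in $\hat{A}$ exactly when they have the same color. The same is true of $\hat{B}$. So each $\Phi_{t_i}$ permutes $\QQ^2$ and induces a permutation $\pi_i$ of the colors, and $(\pi_0 \times \pi_1)(A) = B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first_theorem}] Given a graph $G$ on $\omega$, let $(e_l : l < \omega)$ list the singletons of $\omega$ and the edges of $G$, in the order induced by a fixed enumeration of the finite subsets of $\omega$. Let $A(G) = \{(s, l) : s \in e_l\}$. Then $A(G)$ is reduced, and $G \cong G'$ if and only if $A(G) \sim A(G')$. By Claims~\ref{lifting_claim} and \ref{recovery_claim} this holds if and only if $\Omega_{A(G)} \cong_n \Omega_{A(G')}$. Whether a given rational ball is contained in $\Omega_{A(G)}$ is a Borel condition on $G$, so taking these balls as charts we get a Borel family.
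\end{proof}

\section{Biholomorphism of surfaces is not Borel}\label{S4}

\begin{definition}\label{def_surface} Let $\DD^* = \DD \setminus \{0\}$. Let $\mathcal{B}$ be a countably infinite set of pairs $(p, k)$, with $p \in \CC[z]$ and $0 < k < \omega$. We call $\mathcal{B}$ \emph{separated} if $z^{\min(k, k')}$ does not divide $p - p'$ whenever $(p, k), (p', k') \in \mathcal{B}$ are distinct. In this case $S(\mathcal{B})$ is obtained from $\DD^* \times \CC$, with coordinates $(z, w)$, by attaching for each $\beta = (p, k) \in \mathcal{B}$ a copy $U_\beta$ of $\DD \times \CC$, with coordinates $(z, u)$, via
$$w = p(z) + z^ku \qquad (z \neq 0).$$
\end{definition}

The space $S(\mathcal{B})$ is Hausdorff. Indeed, $z$ is a continuous function on it, so we need only separate points over $z = 0$ which lie in different charts. If small neighborhoods of two such points always met, then $p(z) - p'(z) = z^{k'}u' - z^ku$ would have solutions with $u, u'$ bounded and $z \neq 0$ arbitrarily small, contrary to separatedness. So $S(\mathcal{B})$ is a connected complex surface. The fiber of $z$ over a point of $\DD^*$ is $\CC$, and the fiber over $0$ has one component in each $U_\beta$.

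\begin{notation} Fix reals $r_s \in (0, 1)$, for $s \in \omega^{<\omega}$, which are linearly independent over $\QQ$. For $s$ of length $k$ let $p_s = \sum_{j \leq k} r_{s \restriction j}z^j$. Let $\mathcal{T} \subseteq \omega^{<\omega}$ be a tree with nodes of every length. For $e < 2$ and $k < \omega$, let $A^e_k$ be the set of finite sums $\sum_s m_sp_s$, where $s$ ranges over nodes of $\mathcal{T}$ of length $k$ and the $m_s$ are integers with sum $e$. With $\mathrm{i} = \sqrt{-1}$, let:
$$\mathcal{B}^e(\mathcal{T}) = \{(p + \mathrm{i}z^k, \, k+1) : k < \omega, \ p \in A^e_k\}.$$
\end{notation}

The set $\mathcal{B}^e(\mathcal{T})$ is separated. For two pairs with the same $k$ this is clear, and for $k < k'$ the coefficients of $z^k$ have different imaginary parts. Notice also that, for $j \leq k$, truncation at degree $j$ maps $A^e_k$ into $A^e_j$.

\begin{cclaim}\label{tree_claim} The surfaces $S(\mathcal{B}^0(\mathcal{T}))$ and $S(\mathcal{B}^1(\mathcal{T}))$ are biholomorphic if and only if $\mathcal{T}$ has an infinite branch.
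\end{cclaim}

\begin{proof} Let $\eta$ be an infinite branch. Then $b(z) = \sum_j r_{\eta \restriction j}z^j$ is holomorphic on $\DD$, and $A^1_k = A^0_k + p_{\eta \restriction k}$ for all $k$. Consider the map $(z, w) \mapsto (z, w + b(z))$. From the chart of $p \in A^0_k$ to the chart of $p + p_{\eta \restriction k} \in A^1_k$ it reads
$$(z, u) \mapsto \big(z, \, u + z^{-k-1}(b(z) - p_{\eta \restriction k}(z))\big),$$
and this is an automorphism of $\DD \times \CC$. So the map extends to a biholomorphism.

Conversely, let $\Phi : S(\mathcal{B}^0(\mathcal{T})) \to S(\mathcal{B}^1(\mathcal{T}))$ be a biholomorphism.

\step{\star_1}{Over $\DD^*$ we have $\Phi(z, w) = (\zeta z, a(z)w + b(z))$, where $|\zeta| = 1$ and $a, b$ are holomorphic on $\DD^*$. Moreover $\Phi$ maps each $U_\beta$ onto some $U_{\beta'}$.}
[Why? By Liouville's theorem in a chart, and as each chart is dense, $z \circ \Phi$ is a holomorphic function of $z$. The same holds for $\Phi^{-1}$, so $\Phi$ induces an automorphism of $\DD$. This fixes $0$, the only point with disconnected fiber, and so it is a rotation. Finally, automorphisms of $\CC$ are affine, and $\Phi$ matches the components of the fibers over $0$.]

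\step{\star_2}{The function $c(z) = b(z/\zeta)$ extends holomorphically to $0$, and for every $j$ its Taylor polynomial of degree $j$ belongs to $A^1_j$.}
Since $0 \in A^0_k$, we can apply $(\star_1)$ to $\beta = (\mathrm{i}z^k, k+1)$. Let $\beta' = (q + \mathrm{i}z^l, l+1)$, where $q \in A^1_l$. If $\Phi$ reads $(z, u) \mapsto (\zeta z, f(z, u))$ in these charts, then $f$ is holomorphic on $\DD \times \CC$, the derivative $\partial f/\partial u$ has no zero, and
$$a(z)(\mathrm{i}z^k + z^{k+1}u) + b(z) = q(\zeta z) + \mathrm{i}(\zeta z)^l + (\zeta z)^{l+1}f(z, u).$$
Differentiating in $u$, we see that $a$ is meromorphic at $0$, of order $l - k$. In particular $l - k$ does not depend on $k$. Setting $u = 0$ we now get $c(z) = q(z) + O(z^l)$. As $l \to \infty$ with $k$, this proves $(\star_2)$.

By $(\star_2)$, the $j$-th Taylor coefficient of $c$ is a finite sum $\sum_s m_sr_s$ over nodes of $\mathcal{T}$ of length $j$, with integer coefficients. By linear independence the $m_s$ are uniquely determined; we let $m_s = 0$ for $s \notin \mathcal{T}$. We have $m_\emptyset = 1$. Since the Taylor polynomial of degree $j+1$ lies in $A^1_{j+1}$, we also have $m_s = \sum_{l < \omega} m_{s^\frown l}$ for $s$ of length $j$. So every node with $m_s \neq 0$ has an immediate successor with the same property, and $\mathcal{T}$ has an infinite branch.
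\end{proof}

\begin{proof}[Proof of Theorem~\ref{second_theorem}] The relation $\cong_n$ is analytic, for instance by Claim~\ref{upper_claim} below. The set of trees with an infinite branch is complete analytic \cite[27.1]{kechris}. This remains so among trees with nodes of every length, as we can take the union with a fixed well-founded tree of infinite height. The sets $\mathcal{B}^e(\mathcal{T})$ are subsets of a fixed countable set and depend on $\mathcal{T}$ in a Borel way, so the surfaces $S(\mathcal{B}^e(\mathcal{T}))$ form Borel families. Thus Claim~\ref{tree_claim} gives the case $n = 2$. For $n \geq 3$ use Theorem~\ref{first_theorem} and the fact that graph isomorphism is a complete analytic set \cite{FS}. The case $n = 1$ is in Fact~\ref{HK_fact}.
\end{proof}

\section{Biholomorphism is not a complete orbit equivalence relation}\label{S5}

Let $\Diff(\RR^d)$ be the Polish group of $C^\infty$ diffeomorphisms of $\RR^d$, with the topology of locally uniform convergence of all derivatives of $g$ and $g^{-1}$. The first claim is a Borel version of Whitney's embedding theorem, followed by Klee's trick for extending maps between closed sets.

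\begin{cclaim}\label{upper_claim} The relation $\cong_n$ is Borel reducible to the orbit equivalence relation of a continuous action of $\Diff(\RR^{8n+4})$ on a Polish space.
\end{cclaim}

\begin{proof} Let $(M_x : x \in X)$ be a Borel family and $m = 4n + 2$. Restricting the charts to rational balls, we may assume that the sets $c^x_i(\frac{1}{2}\BB)$ cover $M_x$. We call a family of functions on the manifolds $M_x$ Borel if, in each chart, it is a Borel function of $(x, z)$. By the Lusin--Souslin theorem the transition maps are Borel, with Borel domains.

\step{\star_1}{There is a Borel family of proper smooth embeddings $\iota_x : M_x \to \RR^m$.}
Fix a smooth $\chi : \BB \to [0, 1]$ with compact support which equals $1$ on $\frac{1}{2}\BB$. Omitting the index $x$, let $\chi_i = \chi \circ c_i^{-1}$, extended by $0$, and $\psi_i = \chi_i\prod_{j < i}(1 - \chi_j)$. The $\psi_i$ form a locally finite partition of unity with compact supports, so $f_* = \sum_i i\psi_i$ is proper. Let $(f_l : l < \omega)$ list the functions $\psi_i$ and the products of $\psi_i$ with the $2n$ real coordinates of $c_i^{-1}$. Their supports are locally finite, they separate points, and their differentials separate tangent vectors.

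For $a = (a_l)_l \in ([0, 1]^{4n+1})^\omega$ let $f_a = \sum_l f_la_l : M_x \to \RR^{4n+1}$. On a relatively compact open set only finitely many $a_l$ matter. Each equation $f_a(p) = f_a(q)$ with $p \neq q$, and each equation $df_a(v) = 0$ with $v \neq 0$, imposes $4n+1$ independent linear conditions on them. The pairs $(p, q)$ and the vectors $v$ range over manifolds of real dimension $4n$. So, by counting dimensions, $f_a$ is an injective immersion for almost every $a$.

The set of $(x, a)$ for which this fails is a countable union of projections of Borel sets with $\sigma$-compact sections, so it is Borel \cite[18.18]{kechris}. A Borel set all of whose sections have positive measure has a Borel uniformization \cite[18.7]{kechris}. Hence we can choose a good $a = a(x)$ in a Borel way, and $\iota_x = (f_*, f_{a(x)})$ is as required.

\medskip

Identify $\RR^m$ with $\RR^m \times \{0\} \subseteq \RR^{2m}$. The group $\Diff(\RR^{2m})$ acts continuously on $(\RR^{2m})^3$ by $g(p, v, v') = (g(p), dg_p(v), dg_p(v'))$. So it acts continuously on the compact metrizable space of closed subsets of $(\RR^{2m})^3$, with the Fell topology. Writing $J$ for multiplication by $\mathrm{i}$ on tangent vectors, let:
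$$C_x = \{(\iota_x(p), d\iota_x(v), d\iota_x(Jv)) : p \in M_x, \ v \in T_pM_x\}.$$
This set is closed because $\iota_x$ is a proper embedding. The map $x \mapsto C_x$ is Borel, since whether $C_x$ meets an open set can be tested on rational points and vectors in the charts.

\step{\star_2}{$M_x \cong_n M_y$ if and only if $C_x$ and $C_y$ are in the same orbit.}
If $gC_x = C_y$, then $\iota_y^{-1}g\iota_x$ is a diffeomorphism whose differential commutes with $J$, that is, a biholomorphism. Conversely, let $\varphi : M_x \to M_y$ be a biholomorphism. As the submanifolds are closed, $\iota_y\varphi\iota_x^{-1}$ and its inverse extend to smooth maps $\alpha, \beta : \RR^m \to \RR^m$. Let $g$ be the result of applying, in this order, the following diffeomorphisms of $\RR^m \times \RR^m$:
$$(p, q) \mapsto (p, q + \alpha(p)), \qquad (p, q) \mapsto (p - \beta(q), q), \qquad (p, q) \mapsto (q, p).$$
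Then $g\iota_x = \iota_y\varphi$, and so $gC_x = C_y$.
\end{proof}

The next property is modelled on the definition of Schwartz locally convex spaces.

\begin{definition}\label{def_S} A Polish group $H$ has \emph{property $(S)$} if for every identity neighborhood $V$ there is an identity neighborhood $W$ such that, for every $N \geq 1$, there is a finite partition $W = W_1 \cup \dots \cup W_K$ with
$$\big(W_1W_1^{-1} \cup \dots \cup W_KW_K^{-1}\big)^N \subseteq V.$$
\end{definition}

\begin{cclaim}\label{diff_claim} The group $\Diff(\RR^d)$ has property $(S)$.
\end{cclaim}

\begin{proof} Let $\|\cdot\|_{r, R}$ be the $C^r$ norm on the closed ball of radius $R$ around $0$. The left hand side of the inclusion in \ref{def_S} is closed under inverses, so it suffices to consider $V = \{g : \|g - \id\|_{r, r} < \varepsilon\}$, with $r \geq 1$. Let:
$$W = \{g : \|g - \id\|_{r+1, r+2} < 1 \text{ and } \|g^{-1} - \id\|_{r+1, r+2} < 1\}.$$
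For $h \in W$, the map $h^{-1}$ sends the ball of radius $r+1$ into the ball of radius $r+2$, with uniformly bounded derivatives up to order $r$. So by the chain rule there is a constant $C$ such that for all $g, h \in W$:
$$\|gh^{-1} - \id\|_{r, r+1} = \|(g - h) \circ h^{-1}\|_{r, r+1} \leq C\|g - h\|_{r, r+2}.$$
Given $N$, again by the chain rule, there is a positive $\delta < 1/N$ such that any product of $N$ maps $f$ with $\|f - \id\|_{r, r+1} < \delta$ lies in $V$. By the Arzel\`a--Ascoli theorem $W$ is totally bounded for $\|\cdot\|_{r, r+2}$. So we can partition it into finitely many sets of diameter $< \delta/C$.
\end{proof}

\begin{cclaim}\label{obstruction_claim} Let $H$ be a Polish group with property $(S)$ acting continuously on a Polish space $Y$. Then $E_2$ is not Borel reducible to the orbit equivalence relation.
\end{cclaim}

\begin{proof} Suppose that $\theta : \mathcal{P}(\omega) \to Y$ is a Borel reduction. We write $+$ for symmetric difference and $\mu(a) = \sum_{i \in a} \frac{1}{i+1}$. The set $I = \{a : \mu(a) < \infty\}$, with the metric $\mu(a + b)$, is a Polish group. It acts continuously on $\mathcal{P}(\omega)$ and induces $E_2$. Let $I_\varepsilon = \{a : \mu(a) < \varepsilon\}$. For an open identity neighborhood $U \subseteq H$ and a rational $\varepsilon > 0$, let:
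$$D(U, \varepsilon) = \{x : \theta(x + a) \in U\theta(x) \text{ for comeager many } a \in I_\varepsilon\}.$$
Category quantifiers preserve analyticity \cite[29.22]{kechris}, so this set has the Baire property. The first step is Hjorth's argument.

\step{*_1}{For every $U$, the set $D(U) = \bigcup_\varepsilon D(U, \varepsilon)$ is comeager.}
Take an open identity neighborhood $U_0$ with $U_0U_0^{-1} \subseteq U$, and a dense sequence $(h_l)_l$ in $H$. Fix $x$. The analytic sets $P_l = \{a \in I : \theta(x + a) \in U_0h_l\theta(x)\}$ cover $I$. So comeager many $a \in I$ belong to some $P_l$ which is comeager in a neighborhood of $a$. For such $a$ we have $x + a \in D(U)$. As $x$ was arbitrary, by the Kuratowski--Ulam theorem some translate of $D(U)$ is comeager, and $(*_1)$ follows.

\step{*_2}{For every open identity neighborhood $V$ and every $\ell < \omega$, the following analytic set is comeager:
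$$G(V, \ell) = \{x : \theta(x + b) \in V\theta(x) \text{ for some finite } b \subseteq \omega \setminus \ell \text{ with } \mu(b) \geq 1\}.$$}
Suppose not. Let $W$ be given by property $(S)$ for $V$, and let $U$ be an open identity neighborhood with $U^{-1}U \subseteq W$. By $(*_1)$ there is $\varepsilon$ such that $D = D(U, \varepsilon) \setminus G(V, \ell)$ is non-meager. So $D$ is comeager in a cylinder determined by the first $\ell'$ coordinates, for some $\ell' \geq \ell$. Hence there is $x$ such that $x + a \in D$ for every finite $a \subseteq \omega \setminus \ell'$. Choose pairwise disjoint finite sets $a_i \subseteq \omega \setminus \ell'$, for $i < \omega$, with $\varepsilon/2 \leq \mu(a_i) < \varepsilon$. For finite $s \subseteq \omega$ let $x_s = x + \sum_{i \in s} a_i$, so that $x_s \in D$.

\step{*_{2.1}}{For $i \notin s$ there is $h_{s, i} \in W$ with $\theta(x_{s \cup \{i\}}) = h_{s, i}\theta(x_s)$.}
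[Why? The open set $I_\varepsilon \cap (a_i + I_\varepsilon)$ is non-empty. For comeager many $a$ in it, the point $\theta(x_s + a)$ lies in both $U\theta(x_s)$ and $U\theta(x_{s \cup \{i\}})$.]

Take $N \geq 1/\varepsilon$ and a partition $W = W_1 \cup \dots \cup W_K$ as in \ref{def_S}. Color each set $u = \{u_1 < \dots < u_N\} \subseteq \omega$ by the sequence $(l_1, \dots, l_N)$ such that $h_{u \setminus \{u_j\}, u_j} \in W_{l_j}$ for all $j$. By Ramsey's theorem there are $i_1 < i'_1 < \dots < i_N < i'_N$ such that all sets of $N$ of these numbers have the same color $(l_1, \dots, l_N)$. For $0 \leq j \leq N$ let:
$$u(j) = \{i'_1, \dots, i'_j, i_{j+1}, \dots, i_N\}.$$
For $j \geq 1$, the sets $u(j-1)$ and $u(j)$ differ only in their $j$-th element. If $s$ is their intersection, then
$$\theta(x_{u(j)}) = h_{s, i'_j}h_{s, i_j}^{-1}\theta(x_{u(j-1)}) \in W_{l_j}W_{l_j}^{-1}\theta(x_{u(j-1)}).$$
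Hence $\theta(x_{u(N)}) \in V\theta(x_{u(0)})$. But $x_{u(0)} + x_{u(N)}$ is the union of $2N$ of the sets $a_i$, so its $\mu$-value is at least $N\varepsilon \geq 1$. Thus $x_{u(0)} \in G(V, \ell)$, contrary to $x_{u(0)} \in D$. This proves $(*_2)$.

\medskip

By $(*_2)$ there is a dense $G_\delta$ set $C = \bigcap_j O_j$, with each $O_j$ open, such that $C$ is invariant under finite changes, $\theta \restriction C$ is continuous, and $C \subseteq G(V, \ell)$ for all $\ell$ and all $V$ in a countable base at the identity. Fix a complete compatible metric $d$ on $H$ and a point $y_0 \in C$, and let $g_0 = 1$.

\step{*_3}{There are $y_j \in C$, $g_j \in H$, increasing integers $\ell_j$ and sets $b_j \subseteq [\ell_j, \ell_{j+1})$ such that:
\begin{enumerate}
\item[(a)] $y_{j+1} = y_j + b_j$ and $\mu(b_j) \geq 1$;
\item[(b)] every set which agrees with $y_j$ below $\ell_j$ belongs to $O_j$;
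\item[(c)] $\theta(y_j) = g_j\theta(y_0)$ and $d(g_{j+1}, g_j) < 2^{-j}$.
\end{enumerate}}
[Why? Given $y_j$ and $g_j$, choose $\ell_j$ as in (b) and above everything used so far. Choose a basic $V$ with $d(hg_j, g_j) < 2^{-j}$ for all $h \in V$. Then use $y_j \in G(V, \ell_j)$ to find $b_j$ and $g_{j+1} \in Vg_j$.]

Let $y = \lim_j y_j$ and $g = \lim_j g_j$. By (b) we have $y \in C$, and so $\theta(y) = g\theta(y_0)$ by (c) and continuity. But $\mu(y + y_0) = \infty$ by (a). This contradicts the assumption that $\theta$ is a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{third_theorem}] The first assertion is Claim~\ref{upper_claim}. If $E_2$ were Borel reducible to $\cong_n$, then it would be Borel reducible to a continuous action of $\Diff(\RR^{8n+4})$, which is impossible by Claims~\ref{diff_claim} and \ref{obstruction_claim}.
\end{proof}

\end{document}
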